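\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introA}{Theorem \ref{thm:degen}}
\newtheorem*{introB}{Theorem \ref{thm:sharp}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\til}[1]{\tilde{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[de Rham Theory and the Optimal Codimension]{de Rham Theory for Liftable Schemes with Linearly Reductive Singularities:\\ the Optimal Codimension}
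\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a proper scheme with linearly reductive singularities in characteristic $p$. We show that a lift of $M$ mod $p^2$ forces the Hodge-de Rham spectral sequence of reflexive forms to degenerate in degrees below $p$ whenever the singular locus has codimension at least $4$, or at least $3$ if $p=2$. This extends a theorem of Satriano to non-isolated singularities. We also show that these bounds are optimal for every prime. For each odd $p$ the counterexample is a projective threefold with isolated Gorenstein toric quotient singularities.
\end{abstract}

\maketitle

By a theorem of Deligne and Illusie \cite{DI}, the Hodge-de Rham spectral sequence of a smooth proper scheme over a perfect field of characteristic $p$ degenerates in degrees below $p$ if the scheme lifts mod $p^2$. For a normal scheme $M$ with smooth locus $j:M^0\hookrightarrow M$, the corresponding object is the spectral sequence
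\begin{equation}\label{eq:ss}
E_1^{st}=H^t(j_*\Omega^s_{M^0})\Rightarrow H^{s+t}(j_*\Omega^\bullet_{M^0}).
\end{equation}
In characteristic $0$, Steenbrink \cite{St} proved that it degenerates when $M$ is proper with quotient singularities.

Satriano \cite{Sa} studied \eqref{eq:ss} in characteristic $p$ for schemes with \emph{linearly reductive singularities}, meaning that \'etale locally they are quotients of smooth schemes by finite linearly reductive group schemes. Such an $M$ is the coarse space of a smooth tame stack $\XX$ which is isomorphic to $M$ over $M^0$ \cite[Thm 4.2]{Sa}. For $M$ proper with \emph{isolated} singularities, he proved that \eqref{eq:ss} degenerates for $s+t<p$ if $\XX$ lifts mod $p^2$, and that it is enough to lift $M$ when $\dim M\geq4$ \cite[Thms 4.8, 4.9]{Sa}.

The range $s+t<p$ cannot be enlarged, even for smooth $M$, by work of Petrov \cite{Pe}. Satriano's companion result for tame stacks has been extended to smooth Hodge-proper Artin stacks by Kubrak and Prikhodko \cite{KP}. This does not settle the behavior of \eqref{eq:ss}, since the cohomology of $\XX$ differs from that of $j_*\Omega^\bullet_{M^0}$ when the stabilizers are not reduced. The statement one would like is that a lift of $M$ always suffices, with no condition on the singular locus. We determine the codimensions in which this is true.

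\begin{introA}
Let $M$ be a proper scheme with linearly reductive singularities, not necessarily isolated, over a perfect field of characteristic $p$. Let $c$ be the codimension of its singular locus. Then \eqref{eq:ss} degenerates for $s+t<p$ in each of the following cases:
\begin{enumerate}
\item $\XX$ lifts mod $p^2$;
\item $M^0$ lifts mod $p^2$ and $c\geq4$;
\item $M^0$ lifts mod $p^2$, $c\geq3$, and $p=2$.
\end{enumerate}
If in addition $\dim M<p$, then \eqref{eq:ss} degenerates in all degrees.
\end{introA}

\begin{introB}
Over $\overline{\FF}_p$ there is a projective variety $M$ with isolated linearly reductive singularities which lifts mod $p^2$, and for which \eqref{eq:ss} does not degenerate for $s+t<p$. One can take $M$ to be a surface for every $p$, and a threefold for every odd $p$.
\end{introB}

Thus liftability implies degeneracy for all $M$ whose singular locus has codimension at least $c$ exactly when $c\geq4$ for odd $p$, and exactly when $c\geq3$ for $p=2$. In particular, the bound $\dim M\geq4$ of \cite{Sa} is sharp in every odd characteristic.

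For Theorem \ref{thm:degen}, we push the \v{C}ech construction of Deligne and Illusie forward from the smooth locus. This idea was used in \cite{BTLM} for schemes with a global Frobenius lift, and in \cite{FFR} for log toroidal families. It requires Frobenius to lift near the singular points, and we prove by a depth estimate that this need only be checked in codimension at most $3$.

The surfaces in Theorem \ref{thm:sharp} come directly from Koll\'ar's differential forms on inseparable covers \cite{Ko}. The threefolds take most of the work. Liedtke, Martin, and Matsumoto \cite{LMM} found that some three-dimensional linearly reductive singularities have non-trivial infinitesimal deformations. We use such deformations to cancel a global obstruction to lifting. The obstruction is the one studied by Schoen \cite{Sc} and by Cynk and van Straten \cite{CvS}, see also \cite{LS}: a fiber product of two surfaces acquires nodes mod $p$, and its small resolutions do not lift. We show that if the nodes come from long chains of $(-2)$-curves, then a different crepant model, with quotient singularities, does lift mod $p^2$. For $p\geq7$ we produce long chains from a curve in a Hurwitz scheme with prescribed local behavior, in the spirit of Moret-Bailly \cite{MB}.

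Section \ref{sec:degen} contains the proof of Theorem \ref{thm:degen}. Section \ref{sec:toric} gives a combinatorial criterion for lifting toric modifications of fiber products. Section \ref{sec:examples} constructs the counterexamples.

\medskip
\noindent\textbf{Notation.} The field $k$ is perfect of characteristic $p$, and $W=W(k)$, $W_2=W/p^2$. Schemes over $k$ are separated and of finite type. A \emph{lift} is a flat lift over $W_2$. The relative Frobenius is $F:M\to M'$. For $M$ normal, we put $\Omega^{[s]}_M=j_*\Omega^s_{M^0}$ and $T_M=j_*T_{M^0}$. As in \cite{Sa}, degeneracy for $s+t<p$ means that every differential whose source or target has total degree less than $p$ vanishes.

\section{Degeneracy for Non-Isolated Singularities}\label{sec:degen}

Throughout this section, $M$ has linearly reductive singularities and $\XX$ is as above.

\subsection{Local Structure and the Cartier Isomorphism}

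In \'etale local statements we allow finite extensions of $k$.

\begin{lemma}\label{l:local}
\'Etale locally, $M=V/G$ for a linear representation $V$ of $G=\Delta\rtimes H$, where $\Delta$ is finite diagonalizable, $H$ is a finite group of order prime to $p$, and $G$ acts freely over $M^0$.
\end{lemma}

\begin{proof}
The stabilizer $G$ of a closed point of $\XX$ has the stated form \cite{AOV}. By the local structure theorem for such stacks \cite{AOV,AHR}, \'etale locally on $M$ we have $\XX=[U/G]$, where $U$ is affine and the given point comes from a fixed point $u$. The closed immersion $BG\to\XX$ of smooth stacks is regular. So is its flat base change $\{u\}\to U$, and hence $U$ is smooth at $u$.

An equivariant splitting of $\mathfrak m_u\to\mathfrak m_u/\mathfrak m_u^2$ gives a map from $U$ to $V=T_uU$ which is \'etale at $u$. It identifies $\XX\to M$ with $[V/G]\to V/G$, \'etale locally on the coarse spaces. Since $\XX$ is a scheme over $M^0$, the action is free over the smooth locus near the origin, and by scaling it is free over the whole smooth locus.
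\end{proof}

Part (1) below is known; see \cite{Bl} for toric varieties and \cite[Prop 4.4]{Sa}. We include the short proof.

\begin{proposition}\label{p:local}
The following hold.
\begin{enumerate}
\item The Cartier isomorphism of $M^0$ extends to an isomorphism $\HH^s(F_*\Omega^{[\bullet]}_M)\simeq\Omega^{[s]}_{M'}$ for every $s$.
\item $M$ is Cohen-Macaulay and locally Frobenius split, and $\depth T_{M,x}\geq\dim\OO_{M,x}-1$ for all $x\in M$.
\item \'Etale locally on $M$, the scheme $M^0$ lifts together with its Frobenius.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $M=V/G$ as in Lemma \ref{l:local}. Then $Z=V/\Delta$ is an affine simplicial toric variety, and $Z\to M$ is an $H$-torsor over $M^0$. The complement of the preimage of $M^0$ has codimension at least $2$. So $\Omega^{[\bullet]}_M$ and $T_M$ are the $H$-invariants of the corresponding objects on $Z$, and in particular are direct summands of them. Let $N$ be the cocharacter lattice of $Z$ and $N_k=N\otimes k$. We write $\rho$ for the primitive generators of the rays, and $D_\rho$ for the corresponding divisors.

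(1) Checking regularity at the generic point of each $D_\rho$ gives
\[
\Gamma(Z,\Omega_Z^{[s]})=\bigoplus_m\chi^m\cdot{\textstyle\bigwedge^s}P_m.
\]
Here $\chi^m$ runs over the regular monomials, and $P_m\subset N_k^\vee$ is the annihilator of those $\rho$ with $\langle m,\rho\rangle=0$. In degree $m$ the differential is exterior multiplication by the class of $m$ in $P_m$. This complex is exact unless $m$ is divisible by $p$, in which case its differential is zero. As $P_{pm}=P_m$, the Cartier operator $\chi^{pm}\omega\mapsto\chi^m\omega$ gives the isomorphism on $Z$. Now take $H$-invariants.

(2) The first two assertions hold because $\OO_M$ is a direct summand of its finite regular extension $\OO_V$. For the same reason, every $\OO_Z(D)$ with $D$ a toric Weil divisor is maximal Cohen-Macaulay: it is a summand of the Cox ring of $Z$, a polynomial ring which is finite over $Z$.

For $\nu\in N_k$ non-zero, the vector field $\chi^m\partial_\nu$ is regular along $D_\rho$ if and only if either $\langle m,\rho\rangle\geq0$, or $\langle m,\rho\rangle=-1$ and $\nu\in k\rho$. For a line $\ell\subset N_k$, let $D_\ell$ be the sum of the $D_\rho$ with $k\rho=\ell$. Comparing graded pieces, we obtain an exact sequence
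\[
0\to N_k\otimes\OO_Z\to T_Z\to\bigoplus_\ell\ell\otimes\bigl(\OO_Z(D_\ell)/\OO_Z\bigr)\to0.
\]
At a point of codimension $d$, both outer terms have depth at least $d-1$. The same then holds for $T_Z$ and for $T_M$.

(3) The group scheme $G$ has an evident lift, and the representation $V$ lifts because $H^2(G,\operatorname{End}V)=0$. So $H$ acts on the lift $\til Z=\til V/\til\Delta$. Raising $\til\Delta$-eigencoordinates to the $p$th power lifts Frobenius to $\til Z$. Over $M^0$, the lifts of Frobenius form an affine space over $\FF_p$ on which $H$ acts. Averaging gives an equivariant lift, which descends along the $H$-torsor.
\end{proof}

\subsection{Admissible Lifts and Degeneracy}

\begin{definition}
A lift of $M^0$ is \emph{admissible at} $x\in M$ if there is an \'etale neighborhood $U\to M$ of $x$ such that Frobenius lifts to the induced lift of $U^0$. It is \emph{admissible} if this holds for all $x\in M$.
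\end{definition}

Every lift is admissible at the points of $M^0$.

\begin{theorem}\label{thm:decomp}
If $M^0$ has an admissible lift, then there is an isomorphism
\[
\bigoplus_{s<p}\Omega^{[s]}_{M'}[-s]\simeq\tau_{<p}F_*\Omega^{[\bullet]}_M
\]
in the derived category of $\OO_{M'}$-modules on the \'etale site.
\end{theorem}

\begin{proof}
Choose a finite \'etale covering family $\mathcal U=\{U_a\to M\}$ and Frobenius lifts $\til F_a$ over the $U_a^0$. Let $\mathcal C$ be the total sheafified \v{C}ech complex of $F_*\Omega^\bullet_{M^0}$ for the cover $\{U_a^0\}$. It is a differential graded algebra under the cup product. As in the proof of \cite[Thm 2.1]{DI}, the maps $p^{-1}d\til F_a$ and $p^{-1}(\til F_b^*-\til F_a^*)$ define a morphism of complexes $\Phi:\Omega^1_{(M^0)'}[-1]\to\mathcal C$. For $s<p$, the formula
\[
\Phi^s(\omega_1\wedge\dots\wedge\omega_s)=\frac1{s!}\sum_{\sigma\in S_s}\operatorname{sgn}(\sigma)\,\Phi(\omega_{\sigma(1)})\cup\dots\cup\Phi(\omega_{\sigma(s)})
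\]
defines a morphism of complexes $\Omega^s_{(M^0)'}[-s]\to\mathcal C$ which induces the inverse Cartier isomorphism on $\HH^s$.

Apply $j'_*$ term by term. The complex $j'_*\mathcal C$ is the \v{C}ech resolution of $F_*\Omega^{[\bullet]}_M$ for $\mathcal U$, so we get morphisms $\Omega^{[s]}_{M'}[-s]\to F_*\Omega_M^{[\bullet]}$ in the derived category. By Proposition \ref{p:local}(1), the induced map on $\HH^s$ is a map of reflexive sheaves. It is an isomorphism on the smooth locus, hence everywhere.
\end{proof}

\begin{lemma}\label{l:stack}
A lift of $\XX$ restricts to an admissible lift of $M^0$.
\end{lemma}

\begin{proof}
We follow the proof of \cite[Prop 2.4]{Sa}. \'Etale locally on $M$, we have $\XX=[U/G]$ with $U$ smooth affine and $G=\mathbb G_m^r\rtimes H$ smooth and linearly reductive. Thus quasi-coherent sheaves on $\XX$ have no higher cohomology. Both $G$ and its Frobenius homomorphism lift. Given a lift $\til\XX$, the obstruction to extending $\XX\to BG$ to $\til\XX\to B\til G$ lies in $H^2$ of the adjoint bundle, and so vanishes. The map $\XX\to BG$ is smooth and representable, so the obstruction to lifting the Frobenius of $\XX$ over that of $B\til G$ lies in $H^1$ of a vector bundle. It vanishes too. Restrict the resulting lift to $M^0$.
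\end{proof}

\begin{proposition}\label{p:purity}
A lift of $M^0$ which is admissible at all points of $M$ of codimension at most $3$ is admissible.
\end{proposition}

\begin{proof}
By Proposition \ref{p:local}, we may assume that $M$ is affine and Frobenius split, and that $M^0$ has a second lift to which Frobenius lifts. The two lifts differ by a class $\xi\in H^1(M^0,T_{M^0})$. Since Frobenius has zero differential, the obstruction to lifting it on the first lift is, up to sign, the Frobenius pullback of $\xi$. The splitting makes Frobenius pullback injective on $H^1(U^0,T_{U^0})$ for every \'etale $U\to M$. So the first lift is admissible at $x$ if and only if $\xi$ vanishes at $x$ as a section of $R^1j_*T_{M^0}$.

The support $B$ of this section therefore has codimension at least $4$. By the Leray spectral sequence for $M^0\hookrightarrow M\setminus B$, the class $\xi$ comes from
\[
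H^1(M\setminus B,T_M)=H^2_B(M,T_M).
\]
This group is zero because $T_M$ has depth at least $3$ along $B$. Hence $\xi=0$.
\end{proof}

\begin{theorem}\label{thm:degen}
Let $M$ be proper with linearly reductive singularities, and let $c$ be the codimension of its singular locus. Then \eqref{eq:ss} degenerates for $s+t<p$ in each of the following cases:
\begin{enumerate}
\item $\XX$ lifts;
\item $M^0$ lifts and $c\geq4$;
\item $M^0$ lifts, $c\geq3$, and $p=2$.
\end{enumerate}
If in addition $\dim M<p$, then \eqref{eq:ss} degenerates in all degrees.
\end{theorem}

\begin{proof}
In cases (1) and (2) there is an admissible lift, by Lemma \ref{l:stack} and Proposition \ref{p:purity} respectively. So the decomposition of Theorem \ref{thm:decomp} holds.

It also holds in case (3). There the obstruction to decomposing $\tau_{\leq1}F_*\Omega_M^{[\bullet]}$ lies in $\Ext^2(\Omega^{[1]}_{M'},\OO_{M'})$. Since $M$ is Cohen-Macaulay and $c\geq3$, the cone of $\OO_{M'}\to Rj'_*\OO_{(M^0)'}$ is concentrated in degrees at least $2$. This $\Ext$ group therefore injects into the corresponding group on the smooth locus, where the obstruction vanishes by \cite[Thm 2.1]{DI}.

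Taking cohomology, we find
\[
\dim_kH^n(\Omega^{[\bullet]}_M)=\sum_{s+t=n}\dim_kH^t(\Omega^{[s]}_M)
\]
for $n<p$, and for all $n$ if $\dim M<p$. These dimensions are finite, so all differentials into or out of total degree $n$ vanish.
\end{proof}

\section{Lifts of Toric Modifications}\label{sec:toric}

In this section $p$ is odd and $k$ is algebraically closed.

\subsection{Flexible Triangulations}

Given $a=(a_1,\dots,a_n)\in k^n$, consider the surface over $W_2$ defined by
\begin{equation}\label{eq:node}
xu=\prod_{i=1}^n(z+pa_i).
\end{equation}
It lifts the singularity $xu=z^n$. The minimal resolution of that singularity has a lift $\til R_a$ mapping to \eqref{eq:node}, with charts $\Spec W_2[x_i,u_i]$ for $1\leq i\leq n$, where
\[
x_i=\frac{x}{\prod_{l<i}(z+pa_l)},\qquad u_i=\frac{z+pa_i}{x_i}.
\]
The map is an isomorphism away from the origin.

Let $b\in k^h$ be a second sequence, and use the coordinates $y,v,z$ for it. The threefold
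\[
U=\{xu=z^n,\ yv=z^h\}
\]
is the toric variety of the cone over the rectangle $\square=[0,n]\times[0,h]$. The lattice point $(i,j)$ is the valuation taking the values $i,j,1$ on $x,y,z$.

Let $\mathcal T$ be a lattice triangulation of $\square$ whose edges are primitive, that is, contain no lattice points other than their ends. It defines a toric modification $Z\to U$. The singularities of $Z$ are isolated, and are quotients of $\A^3$ by finite diagonal subgroup schemes of $\mathrm{SL}_3$. Let $Z_0$ be the fiber over the origin. Then $Z\setminus Z_0$ is an open subset of the fiber product of the two minimal resolutions. So it inherits a lift from $\til R_a\times_{\A^1}\til R_b$.

\begin{definition}
The triangulation $\mathcal T$ is \emph{$(a,b)$-flexible} if there is a map $\gamma=(\gamma_1,\gamma_2)$ from its vertices to $k^2$ such that
\begin{enumerate}
\item $\gamma(\rho')-\gamma(\rho)\in k\cdot(\rho'-\rho)$ for every edge $\rho\rho'$;
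\item $\gamma(i,j)=(a_1+\dots+a_i,\ b_1+\dots+b_j)$ for $(i,j)\in\partial\square$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:flex}
If $\mathcal T$ is $(a,b)$-flexible, then the above lift of $Z\setminus Z_0$ extends to a lift of $Z$.
\end{lemma}

\begin{proof}
For an edge $e=\rho\rho'$, write $\gamma(\rho')-\gamma(\rho)=c_e(\rho'-\rho)$. The vector $(\nu_1,\nu_2)=c_e\rho-\gamma(\rho)$ is the same for both ends of $e$. Define an automorphism $\phi_e$ of $W_2[x^{\pm1},y^{\pm1},z^{\pm1}]$ by
\[
x\mapsto x(1+p\nu_1/z),\qquad y\mapsto y(1+p\nu_2/z),\qquad z\mapsto z+pc_e.
\]
Let $\Lambda_e\subset\Lambda_\rho$ be the monoid algebras over $W_2$ of the toric charts of $e$ and $\rho$. As $\phi_e$ is the identity mod $p$, the ring $\phi_e(\Lambda_e)$ lifts the chart of $e$. For $\rho=(i,j)$, its localization $\phi_e(\Lambda_\rho)$ is generated by $z$ and by
\[
\phi_e(x/z^i)=\frac{x}{z^i}\Bigl(1-\frac{p\gamma_1(\rho)}z\Bigr),\qquad
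\phi_e(y/z^j)=\frac{y}{z^j}\Bigl(1-\frac{p\gamma_2(\rho)}z\Bigr)
\]
and the inverses of these two elements. This ring depends only on $\rho$. Hence the $\phi_e(\Lambda_e)$ glue to a lift $\til\OO$ of the complement of the torus fixed points in $Z$.

If $e$ joins $(i-1,0)$ to $(i,0)$, condition (2) and the same formulas give $\phi_e(\Lambda_e)=W_2[x_i,u_i,y^{\pm1}]$. For the corresponding edge of the top side they give $W_2[x_i,u_i,v^{\pm1}]$. The vertical sides are symmetric. So $\til\OO$ agrees with the given lift on $Z\setminus Z_0$.

Finally, let $\iota$ be the inclusion of the complement of the fixed points. Since $Z$ is Cohen-Macaulay of dimension $3$, we have $\iota_*\OO=\OO_Z$ and $R^1\iota_*\OO=0$. Thus $0\to\OO\xrightarrow{p}\til\OO\to\OO\to0$ remains exact under $\iota_*$, and $\iota_*\til\OO$ defines a lift of $Z$.
\end{proof}

On a triangle whose vertices are not collinear mod $p$, the three ratios $c_e$ must agree. Flexibility therefore has to come from triangles which degenerate mod $p$.

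By a \emph{ring} in $\square$ we mean lattice points $A_1,\dots,A_{2r}$ in cyclic order on $\partial\square$, together with a simple lattice polygon $Q_1\cdots Q_{2r}$ in $\square$, such that the triangles $\Delta_i=A_iQ_{i-1}Q_i$ (indices mod $2r$) have the following properties:
\begin{itemize}
\item they lie outside the polygon and meet one another only at the $Q_i$;
\item $Q_{i-1}+Q_i\equiv2A_i\pmod p$;
\item no two lattice points of $\Delta_i$ are congruent mod $p$.
\end{itemize}
The rest of $\square$ consists of the inner polygon and $2r$ outer regions, possibly empty. The $i$th outer region is bounded by $A_iQ_i$, by $Q_iA_{i+1}$, and by the arc of $\partial\square$ from $A_i$ to $A_{i+1}$.

Given a subdivision of $\square$ into convex lattice polygons, a \emph{standard refinement} is obtained in two stages. First make star subdivisions at vertices until all cells are triangles. Then make star subdivisions at lattice points interior to edges until all edges are primitive.

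\begin{lemma}\label{l:ring}
Label the $i$th unit segment of each horizontal side of $\square$ by $a_i$, and the $j$th unit segment of each vertical side by $b_j$. Suppose given a ring such that the label is constant on each arc $A_iA_{i+1}$, equal to $\alpha$ for odd $i$ and to $\beta$ for even $i$. If a subdivision has the $\Delta_i$ as cells, then its standard refinements are $(a,b)$-flexible.
\end{lemma}

\begin{proof}
Consider the plane graph formed by $\partial\square$ and the sides of the $\Delta_i$. To each edge of the $i$th outer region assign the ratio $\alpha$ or $\beta$, according to the parity of $i$. To each side of the inner polygon assign the ratio $(\alpha+\beta)/2$.

The sum of the edge vectors, weighted by their ratios, vanishes in $k^2$ around every face. This is clear for faces on which the ratio is constant. For $\Delta_i$, put $d_i\equiv A_i-Q_{i-1}\equiv Q_i-A_i$. The sum is then $\alpha d_i+\beta d_i-\frac{\alpha+\beta}2\cdot2d_i=0$. Summing along paths from $(0,0)$ thus defines $\gamma$ at the lattice points of the graph, and condition (2) holds. On the boundary of the inner polygon or of an outer region, $\gamma$ has the form $\rho\mapsto c\rho+\text{constant}$. Extend it to the interior by the same formula. Then (1) holds for all edges in these regions.

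It remains to treat $\Delta_i$. Its three vertices reduce mod $p$ to points of a line with direction $d_i$. A lattice segment in $\Delta_i$ has lattice length less than $p$, so if its ends reduce to points of this line, then so do all its lattice points. By induction, the same is true of every vertex of the refinement in $\Delta_i$. Hence every edge vector in $\Delta_i$ is a non-zero multiple of $d_i$ mod $p$. On $\partial\Delta_i$, the values of $\gamma$ lie in one coset of $kd_i$. Any choice of values in this coset at the interior vertices satisfies (1).
\end{proof}

We need three cases. In each, we assign heights to certain lattice points and take the subdivision given by the upper convex hull. Its standard refinements are $(a,b)$-flexible.

\begin{example}\label{ex:equal}
Suppose that $n,h\geq2$ and that all the $a_i$ and $b_j$ equal $\alpha$. Give $(i,j)$ the height $i(n-i)+j(h-j)$, which yields the subdivision into unit squares. Take $\gamma(\rho)=\alpha\rho$.
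\end{example}

\begin{example}\label{ex:four}
Suppose that $p<n,h\leq2p-2$, that all $a_i=\alpha$, and that all $b_j=\beta$. The integer $e=\max(\frac{p+1}2,n-p+1)$ satisfies
\[
\max(p/2,\,n-p)<e<\min(p,\,n-p/2).
\]
Define $f$ from $h$ in the same way. Let $A_1,\dots,A_4$ be $(0,0)$, $(n,0)$, $(n,h)$, $(0,h)$, and put
\begin{align*}
Q_1&=(e,\,p-f),& Q_2&=(2n-p-e,\,f),\\
Q_3&=(e,\,2h-p-f),& Q_4&=(p-e,\,f).
\end{align*}
By the inequalities, these are the lowest, rightmost, highest and leftmost vertices of a convex quadrilateral in the interior of $\square$, and each $\Delta_i$ has width and height less than $p$. The congruences are immediate.

Give the $A_i$ height $0$ and the $Q_i$ height $1$. The outer normal of the side $Q_{i-1}Q_i$ lies in the open quadrant which is the normal cone of $\square$ at $A_i$. So $\Delta_i$ is a face of the upper hull, and Lemma \ref{l:ring} applies.
\end{example}

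\begin{example}\label{ex:six}
Suppose that $p=3$, $n=h=6$, and $a=b=(\epsilon,\epsilon,\epsilon,\epsilon,0,0)$. The following points form a ring, whose arcs are labeled alternately by $0$ and $\epsilon$:
\[
\begin{array}{c|cccccc}
i&1&2&3&4&5&6\\\hline
A_i&(4,0)&(6,0)&(6,4)&(4,6)&(0,6)&(0,4)\\
Q_i&(5,0)&(4,3)&(5,5)&(3,4)&(0,5)&(3,3)
\end{array}
\]
The only lattice points of each $\Delta_i$ are its vertices and its centroid. Assign heights as follows:
\[
\begin{array}{r|l}
0&\text{the four corners}\\
12&(4,0),\ (4,6),\ (0,4),\ (6,4)\\
13&(5,0),\ (5,6),\ (0,5),\ (6,5)\\
28&(5,5)\\
38&(3,3),\ (4,3),\ (3,4)
\end{array}
\]
The affine functions $8+i+9j$, $\ 78-13i+4j$ and $88-14i+2j$ equal the height at the vertices of $\Delta_1$, $\Delta_2$ and $\Delta_3$ respectively, and exceed it at all other listed points. By the symmetry $(i,j)\mapsto(j,i)$, all six triangles are faces of the upper hull, and Lemma \ref{l:ring} applies.
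\end{example}

\subsection{Fiber Products of Surfaces}

\begin{proposition}\label{p:glue}
Let $X_1$ and $X_2$ be normal projective surfaces, flat over $\PP^1$, with lifts $\til X_i\to\PP^1_{W_2}$. Let $\Sigma\subset\PP^1(k)$ be finite. Assume the following.
\begin{enumerate}
\item Both surfaces are smooth away from the fibers over $\Sigma$. Over each point outside $\Sigma$, at least one of the maps $X_i\to\PP^1$ is smooth.
\item Each point of $\Sigma$ has a local coordinate $z$ on $\PP^1_{W_2}$ such that, at every singular point of the fiber, $\til X_i\to\PP^1_{W_2}$ is \'etale locally of the form \eqref{eq:node}.
\item For each point of $\Sigma$, one of Examples \ref{ex:equal}--\ref{ex:six} applies to all pairs consisting of a node of each of the two fibers.
\end{enumerate}
Then there is a projective birational morphism $M\to X_1\times_{\PP^1}X_2$ such that $M$ lifts, and such that its singularities are isolated and \'etale locally quotients of $\A^3$ by finite diagonal subgroup schemes of $\mathrm{SL}_3$.
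\end{proposition}

The fibers of $X_i\to\PP^1$ need not be connected. If $M$ is disconnected, we replace it by a component.

\begin{proof}
The fiber product $N$ is smooth away from the fibers over $\Sigma$. At a pair of nodes it is \'etale locally $U$. At its other singular points it is \'etale locally the product of $xu=z^n$ with a line. Once the two branches at each node are ordered, the coordinates in these charts are unique up to units. So monomial ideals do not depend on the chart.

In each of the three examples, the heights vanish at the corners, and the heights along a side depend only on the node to which that side corresponds. Multiply the heights by a sufficiently divisible integer. In each chart, take the ideal generated by the monomials whose order at every marked lattice point is at least its height. These ideals glue to a coherent ideal on $N$, whose normalized blow-up realizes the given subdivisions. We then take a standard refinement of the complex obtained by gluing the rectangles along corresponding sides. Star subdivisions also give projective morphisms; see \cite[Ch.~I, II]{KKMS}. This defines $M$, and its singularities are as stated.

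Let $R_i\to X_i$ be the minimal resolution. Patching in the lifts $\til R_a$ over \'etale neighborhoods of the nodes gives a lift $\til R_i\to\til X_i$. Over the complement of the pairs of nodes in $N$, the threefold $M$ coincides with $R_1\times_{\PP^1}R_2$. There it is lifted by the fiber product of the $\til R_i$. By Lemma \ref{l:flex}, this lift extends over an \'etale neighborhood of each pair of nodes. Choose each neighborhood to have just one point over the set of pairs of nodes. The lifts then patch, by \'etale descent, to a lift of $M$.
\end{proof}

\section{Failure of Degeneracy in Codimensions Two and Three}\label{sec:examples}

From now on $k=\overline{\FF}_p$.

\subsection{Forms Which Are Not Closed}

\begin{proposition}\label{p:surface}
For every $p$ there is a liftable projective surface with linearly reductive singularities which carries a non-closed reflexive $1$-form.
\end{proposition}

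\begin{proof}
Let $f$ be a general form of degree $3p$ on $\PP^2$, and let $\pi:M\to\PP^2$ be the cover $u^p=f$. It lifts, since $f$ does. Its singular points lie over the zeros of $df\in H^0(\Omega^1_{\PP^2}(3p))$. Having a degenerate critical point at a given point is a condition of codimension $3$ on $f$, so all critical points are non-degenerate. The singularities are thus of the form $u^p=xy$, which is $\A^2/\mu_p$.

As in \cite{Ko}, on $M^0$ the kernel of $\pi^*\Omega^1_{\PP^2}\to\Omega^1_{M^0}$ is spanned by $df$, and the image is $\pi^*\OO(3p-3)$. In affine coordinates $x,y$ on $\{x_0\neq0\}$, the section $x_0^{3p-3}$ corresponds to $\pm dx/f_y$. Hence $\omega=u\,dx/f_y$, which corresponds to $\pm ux_0^{3p-6}$, is regular on $M^0$. Finally $d\omega=du\wedge dx/f_y\neq0$, since $dx\wedge dy=0$ on $M^0$ and $du,dx$ form a basis of the rational $1$-forms.
\end{proof}

\begin{proposition}\label{p:three}
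For $p=3$ there is a liftable projective threefold with isolated linearly reductive singularities which carries a non-closed reflexive $2$-form.
\end{proposition}

\begin{proof}
View $A=z$ and $B=z^2-1$ as sections of $\OO(2)$ on $\PP^1_{W_2}$. The section $g=AB(A-B)$ of $\OO(6)$ has six simple zeros mod $3$. Let $\Sigma$ be the set of these zeros, and let $\til X$ be the Weierstrass surface
\[
y^2=x\bigl(x-A^2(3B-2A)\bigr)(x-B^3).
\]
The differences of the roots of the cubic are
\[
A^2(3B-2A),\qquad B^3,\qquad (B-A)^2(B+2A).
\]
At a point of $\Sigma$, exactly one of them vanishes. In a suitable local coordinate $z_0$, it is a unit times $(z_0+3\epsilon)^2z_0$. Completing the square shows that $\til X$ is \'etale locally $xu=(z_0+3\epsilon)^4z_0^2$ at the node. So Proposition \ref{p:glue} and Example \ref{ex:six} give a liftable threefold $M\to X\times_{\PP^1}X$, where $X$ is the reduction of $\til X$.

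The surface $X$ is $y^2=x(x-A^3)(x-B^3)$. It is the pullback under $z\mapsto z^3$ of the family of nodal curves $X_0:y^2=x(x-A)(x-B)$. On $X_0$, the form $dx/y$ generates the relative dualizing sheaf over $\A^1$. So it differs locally from a $1$-form with logarithmic poles along the singular fibers by a rational multiple of $dz$. As $dz$ pulls back to zero, $dx/y$ is itself a logarithmic $1$-form on $X$ over $\A^1$. It is closed, because $dy$ is a multiple of $dx$ on $X$. Near $z=\infty$ the same statements hold for $z^3dx/y$.

Consequently
\[
\omega=g(z)\,\frac{dx_1}{y_1}\wedge\frac{dx_2}{y_2},
\]
where the subscripts refer to the two factors, is regular along every divisor of $M$. Indeed, a logarithmic $2$-form has at most simple poles along the fibers over $\Sigma$, and $g$ vanishes there. Finally $d\omega=g'(z)\,dz\wedge\frac{dx_1}{y_1}\wedge\frac{dx_2}{y_2}\neq0$.
\end{proof}

\subsection{A 3-Form with Trivial de Rham Class}

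For the rest of the paper $p\geq5$. Let $\pi:S\to\PP^1$ be a relatively minimal elliptic surface with a section, and let $L=\pi_*\omega_{S/\PP^1}$. We call $S$ \emph{extremal over $\Sigma$} if its singular fibers lie exactly over $\Sigma$, they have types $I_w$ with $w\geq2$ and $p\nmid w$, and $2\deg L=|\Sigma|-2>0$. The \emph{Hasse divisor} of $S$ is the divisor of the Hasse invariant, a section of $L^{p-1}$. It is disjoint from $\Sigma$.

\begin{proposition}\label{p:exact}
Let $S_1$ and $S_2$ be extremal over the same $\Sigma$, with different Hasse divisors. Let $Y$ be a projective small resolution of $S_1\times_{\PP^1}S_2$. Then there is a non-zero $\eta\in H^0(Y,\Omega^3_Y)$ whose class in $H^3_{dR}(Y)$ is zero.
\end{proposition}

Such a $Y$ is obtained by blowing up the components of the singular fibers in turn.

\begin{proof}
Write $\Omega_{\log}=\Omega^1_{\PP^1}(\log\Sigma)$. Let $V_i$ be the first relative logarithmic de Rham cohomology of $S_i$. It is an extension of $L_i^{-1}$ by $L_i$. It has a symplectic pairing which is horizontal for the Gauss-Manin connection, and this connection has nilpotent residues. The Kodaira-Spencer map $\theta_i:L_i^2\to\Omega_{\log}$ is non-zero at a fiber $I_w$ with $p\nmid w$, as one sees on the Tate curve; see \cite[App.~1]{Ka2} for these facts. By degrees, $\theta_i$ is an isomorphism. We may therefore identify $L_1=L_2=L$ so that $\theta_1=\theta_2$.

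\emph{Step 1: construction of $\eta$.} Let $\omega$ be a local generator of $L$, with images $\omega_i\in V_i$. Let $\partial$ be the logarithmic vector field dual to $\theta_i(\omega^2)$, and denote $\nabla_\partial$ by a dot. Then $\langle\omega_i,\dot\omega_i\rangle=1$. Differentiating gives $\ddot\omega_i=q_i\omega_i$ for a function $q_i$. It vanishes on $\Sigma$, because the residues have square zero. Put
\[
\alpha=\omega_1\otimes\dot\omega_2-\dot\omega_1\otimes\omega_2.
\]
Replacing $\omega$ by $f\omega$ replaces $\partial$ by $f^{-2}\partial$ and leaves $\alpha$ unchanged. So $\alpha$ is a global section of $V_1\otimes V_2$. Since $\dot\alpha=(q_2-q_1)\,\omega_1\otimes\omega_2$, we have
\[
\eta:=\nabla\alpha\in H^0(L^2\otimes\Omega^1_{\PP^1})=H^0(Y,\Omega^3_Y).
\]

Suppose $\eta=0$. Then $\alpha$ and the pairing define a horizontal isomorphism $V_1\simeq V_2$ which preserves $L$. By Katz's formula \cite[Thm 3.2]{Ka1}, the $p$-curvature of $V_i$ is given by the Frobenius pullback of $\theta_i$. So off $\Sigma$ its kernel is the conjugate line $F^*R^1\pi_*\OO_{S_i}\subset V_i$, and the isomorphism preserves this line too. The Hasse invariant is the map from the conjugate line to $V_i/L$. The Hasse divisors would therefore agree. Hence $\eta\neq0$.

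\emph{Step 2: $\eta$ vanishes in logarithmic cohomology.} Let $D\subset Y$ be the preimage of $\Sigma$, a reduced divisor with simple normal crossings. Let $K^\bullet$ be the relative logarithmic de Rham complex of $\pi:Y\to\PP^1$. Since $Y$ is locally a toric modification of the fiber product, the K\"unneth formula applies. Thus $R^1\pi_*K^\bullet=V_1\oplus V_2$, and $V_1\otimes V_2$ is a horizontal summand of $R^2\pi_*K^\bullet$. There is an exact sequence
\[
H^2(Y,K^\bullet)\xrightarrow{\ \delta\ }H^2(Y,\pi^*\Omega_{\log}\otimes K^\bullet)\to H^3(Y,\Omega_Y^\bullet(\log D)),
\]
in which $\delta$ induces the Gauss-Manin connection. The first group surjects onto $H^0(R^2\pi_*K^\bullet)$, as the base is a curve. The second injects into $H^0(\Omega_{\log}\otimes R^2\pi_*K^\bullet)$, because $\Omega_{\log}\otimes V_i$ is an extension of $L$ by $L^3$ and so has no $H^1$. Hence the class of $\eta$ in the second group is $\delta$ of a lift of $\alpha$, and it vanishes in the third.

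\emph{Step 3: $H^3_{dR}(Y)\to H^3(Y,\Omega^\bullet_Y(\log D))$ is injective.} Let $\mathcal Q^\bullet=\Omega_Y^\bullet(\log D)/\Omega_Y^\bullet$. The components $D_\rho$ of $D$ are smooth projective toric surfaces, and $\mathcal Q^1=\bigoplus\OO_{D_\rho}$ has no $H^1$. So every class in $H^2(\mathcal Q^\bullet)$ is represented by a global section of $\mathcal Q^2$. It suffices to show that each such section comes from a closed global logarithmic $2$-form.

Over a point of $\Sigma$ with fibers $I_{w_1}$ and $I_{w_2}$, the components are indexed by $\rho=(i,j)\in\mathbb Z/w_1\times\mathbb Z/w_2$. The double curves correspond to the edges of the square grid, together with one diagonal in each square. A section of $\mathcal Q^2$ is determined by its residues
\[
\lambda_\rho\frac{dx}x+\mu_\rho\frac{dy}y\in H^0(D_\rho,\Omega^1(\log)),\qquad\lambda_\rho,\mu_\rho\in k.
\]
Here $x$ and $y$ are consistently oriented coordinates on the sides of the two polygons. The two iterated residues along a double curve $\rho\rho'$ are opposite. This says that $(\lambda_\rho-\lambda_{\rho'},\mu_\rho-\mu_{\rho'})$ pairs to zero with the edge vector $\rho'-\rho$.

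The grid edges show that $\lambda$ depends only on $j$, and $\mu$ only on $i$. Either diagonal of a square then gives
\[
\lambda(j+1)-\lambda(j)=-\bigl(\mu(i+1)-\mu(i)\bigr).
\]
Both sides are thus independent of $i$ and $j$. They vanish by periodicity, since $p\nmid w_1w_2$. So $\lambda$ and $\mu$ are constant along each fiber.

Now $H^1(L\otimes\Omega^1_{\PP^1})=0$, so the sections of $L\otimes\Omega_{\log}$ have arbitrary residues on $\Sigma$. These sections are the logarithmic $2$-forms on $S_i$, which are closed. Their pullbacks from $S_1$ and $S_2$ realize all possible values of $\lambda$ and $\mu$.
\end{proof}

\begin{lemma}\label{l:dominate}
Let $Y$ be as in Proposition \ref{p:exact}. Let $M$ be a projective threefold with singularities as in Proposition \ref{p:glue} and with a generically \'etale rational map to $Y$. Then $H^3(\Omega^{[\bullet]}_M)\to H^3(\OO_M)$ is not surjective.
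\end{lemma}

\begin{proof}
Resolving the graph \cite{CP} gives a smooth projective threefold $Y_1$, a birational morphism $\mu:Y_1\to M$, and a generically \'etale morphism $Y_1\to Y$. The pullback $\eta_1$ of $\eta$ is a non-zero $3$-form with zero de Rham class.

The subcomplex $\mu_*\Omega^\bullet_{Y_1}\subset\Omega^{[\bullet]}_M$ is the whole complex over $M^0$. It is also everything in degree $3$, because $M$ \'etale locally has a crepant toric resolution. The quotient thus has finite support and lies in degrees at most $2$, so its $H^3$ vanishes. Hence every class in $H^3(\Omega^{[\bullet]}_M)$ comes from $H^3(\mu_*\Omega^\bullet_{Y_1})$, and so gives a class $\xi\in H^3_{dR}(Y_1)$.

Let $\kappa\in H^3(\OO_M)$ be the image of the original class. The product $\xi\cup\eta_1$ in $H^6_{dR}(Y_1)=H^3(\Omega^3_{Y_1})$ is zero, and it equals $\mu^*\kappa\cup\eta_1$. By the compatibility of the traces on $Y_1$ and $M$, the class $\kappa$ is orthogonal under Serre duality to $\eta_1\in H^0(M,\omega_M)$. As $\eta_1\neq0$, this is a non-trivial condition on $\kappa$.
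\end{proof}

\subsection{Lengthening the Chains}

Example \ref{ex:four} requires nodes $xu=z^n$ with $n>p$. We obtain them by replacing an elliptic surface with a family of genus $2$ curves covering it.

Let $p\geq7$, and put $m_1=(p-1)/2$, $m_2=(p-3)/2$ and $m=m_1+m_2=p-2$. Let $\cS\to\PP^1_W$ be an elliptic surface with a section, smooth and projective over $W$, with special fiber $S$. Assume that its singular fibers lie over $W$-points $\til a$, one for each $a$ in a finite set $\Sigma\subset\PP^1(k)$. Assume also that the fiber over $\til a$ is a polygon with $w_a\geq2$ sides, with local equation $xu=z_a$ at the nodes, where $z_a$ is a local coordinate vanishing on $\til a$.

\begin{lemma}\label{l:hurwitz}
Let $B\subset\PP^1(k)\setminus\Sigma$ be finite. There are a normal projective surface $X\to\PP^1$, a generically \'etale rational map $X\dashrightarrow S$ over $\PP^1$, and a lift $\til X\to\PP^1_{W_2}$, such that:
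\begin{enumerate}
\item $X$ is smooth away from the fibers over $\Sigma$, and $X\to\PP^1$ is smooth over a non-empty open set containing $B$;
\item at each singular point of the fiber over $a\in\Sigma$, the lift is \'etale locally $xu=z_a^{\,n}$ with $n\in\{w_am_1,w_am_2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a Hurwitz scheme.} The zero section and the singular fibers form a divisor with simple normal crossings relative to $W$, which we call the boundary. Its complement $\cS^\circ$ parametrizes smooth fibers $E$ with a point $P\neq0$. Consider covers of $E$ of degree $m$ which are simply branched over $0$ and $P$, unbranched elsewhere, and have monodromy group $S_m$. They have genus $2$ and no automorphisms. Since $p\nmid m!$, the specialization theory of the prime-to-$p$ fundamental group \cite[XIII]{SGA} shows that they are parametrized by a finite \'etale scheme $\HH^\circ\to\cS^\circ$, with a universal cover.

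Let $\HH$ be the normalization of $\cS$ in $\HH^\circ$. By Abhyankar's lemma \cite[XIII, \S5]{SGA}, it is \'etale locally a quotient of a Kummer cover of degree prime to $p$. In particular, its special fiber $H$ is normal. Away from the double points of the boundary, $\HH$ is smooth over $W$ and is locally obtained by extracting a root of an equation of the boundary.

By the theorem of Gabai and Kazez \cite{GK}, see also \cite{Bu}, the simply branched covers of a complex elliptic curve with given degree, given genus at least $2$, and full monodromy group form a connected space. In our case it stays connected when the two branch points are ordered. Indeed, take trivial monodromy along one generator of $\pi_1(E)$, an $m$-cycle along the other, and the same adjacent transposition at both branch points. This cover is fixed by the half-twist which exchanges the branch points. Translating the first branch point to $0$, we see that the generic fiber of $\HH\to\PP^1_W$ is geometrically connected. By Zariski's connectedness theorem, so are all fibers. Thus $H$ is a normal projective surface with connected fibers over $\PP^1$.

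\emph{Step 2: good points.} Fix $a\in\Sigma$ and put $w=w_a$. Let $\Theta$ be the component of the fiber $S_a$ containing $0$, and let $P\in\Theta$ be a point other than $0$ and the nodes. Take the disjoint union of the \'etale covers of $S_a$ by polygons with $wm_1$ and $wm_2$ sides. Choose one side over $\Theta$ in each polygon, and replace these two copies of $\Theta$ by the double cover of $\Theta$ branched at $0$ and $P$.

The result is a cover $D\to S_a$ of degree $m$, \'etale away from $0$ and $P$. The curve $D$ consists of the double cover and two chains of rational curves, each attached to it at both ends. The chains have $wm_1$ and $wm_2$ nodes, counting the points of attachment. The monodromy group is generated by a permutation of cycle type $(m_1,m_2)$ and a transposition joining its two cycles. As $m_1$ and $m_2$ are coprime, it contains all transpositions joining the two cycles, and so is $S_m$.

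Being tame and \'etale at the nodes, this cover extends uniquely over $\widehat\OO_{\cS,P}$, with branching along the zero section and the tautological section. Its Galois closure is a family of nodal curves with connected closed fiber, so all geometric fibers have monodromy $S_m$. We get a section of $\HH\to\cS$ over $\widehat\OO_{\cS,P}$, first off the boundary and then everywhere by normality. Hence $\HH\to\cS$ is \'etale at a point over $P$. Near that point, the normalization of $\cS\times_{\PP^1}\HH$ in the universal cover is a family of nodal curves, \'etale over $\cS\times_{\PP^1}\HH$ away from the two sections, whose singular fibers have the same dual graph as $D$.

Call a point of the fiber $H_a$ \emph{good} if it has these properties. The good points form a non-empty open subset of $H_a$. Near a good point, the stable model of the family contracts the two chains. It is singular exactly over the smooth divisor $z_a=0$ of $\HH$, so its nodes have the equations $xu=z_a^{wm_1}$ and $xu=z_a^{wm_2}$.

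\emph{Step 3: a curve through good points.} Call a component of $H_a$, for $a\in\Sigma$, \emph{bad} if it contains no good point. Each $H_a$ is connected and has a component which is not bad. So the bad components have negative definite intersection matrix. Over $\overline{\FF}_p$, such a configuration can be contracted projectively \cite[Thm 2.9]{Ar}. There is thus a morphism $H\to\PP^N$ which contracts exactly the bad components.

Its composite with Frobenius extends to $\HH\otimes W_2$, because the $p$th power of a local lift of a function does not depend on the lift. The Stein factorization of this extension is a morphism $\HH\otimes W_2\to\overline\HH$ to a projective $W_2$-scheme. It contracts the bad components, and it is an open immersion on their complement.

Let $\til C$ be a hyperplane section of $\overline\HH$ whose reduction $C$ is general. It avoids any given finite set, so we may regard it as a curve in the smooth locus of $\HH\otimes W_2$, away from the double points of the boundary. By Bertini's theorem, $\til C$ is smooth over $W_2$ and transverse to the reduced boundary and to the fibers over $B$. It meets the fibers over $\Sigma$ only in good points, and the fibers over $B$ only in $\HH^\circ$. Hence $\til C\to\PP^1_{W_2}$ is finite, and \'etale over $\Sigma\cup B$.

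\emph{Step 4: the surface.} Restrict the universal family to $\til C$, using its stable model over $\Sigma$. This defines $\til X$, with all the required properties, except over the finitely many points of $C$ where $P=0$. These points do not lie over $\Sigma\cup B$.

At such a point, the sections $0$ and $P$ of $\cS\times_{\PP^1}\til C$ have local equations $y=0$ and $y=\sigma^e$, where $\sigma$ is a coordinate on $\til C$. After $e$ blow-ups along $W_2$-points, the two sections and the fiber form a relative normal crossings divisor. Over $k$, the normalization of this blow-up in our cover is a tame Kummer cover, since $p\nmid m!$. Such covers lift uniquely across nilpotent thickenings \cite{Il}. The lift therefore agrees with the family already constructed, and it is \'etale locally a toric surface over $W_2$. We complete $\til X$ by its minimal toric resolution.

The reduction $X$ is obtained from a smooth projective surface by contracting chains of $(-2)$-curves, so it is projective \cite{Ar}.
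\end{proof}

\subsection{The Counterexamples}

\begin{theorem}\label{thm:sharp}
Over $\overline{\FF}_p$ there is a liftable projective variety $M$ with isolated linearly reductive singularities for which \eqref{eq:ss} does not degenerate for $s+t<p$. One can take $M$ to be a surface for every $p$, and a threefold for every odd $p$.
\end{theorem}

\begin{proof}
Proposition \ref{p:surface} gives a surface with a non-zero differential out of $E_1^{10}$. For $p=3$, Proposition \ref{p:three} gives a threefold with a non-zero differential out of $E_1^{20}$.

For $p\geq5$, it suffices to find $S_1,S_2$ as in Proposition \ref{p:exact} and $X_1,X_2$ as in Proposition \ref{p:glue}, with generically \'etale rational maps $X_i\dashrightarrow S_i$ over $\PP^1$. The resulting threefold $M$ then lifts, and Lemma \ref{l:dominate} shows that $E_\infty^{03}\neq E_1^{03}$.

\emph{The case $p=5$.} Consider the Weierstrass surface over $W$ given by
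\[
y^2=x\bigl(x-(z-1)^3(z+3)\bigr)(x-16z),
\]
and its pullback under $z\mapsto9/z$. Let $\til X_1,\til X_2$ be their reductions mod $25$, and let $S_1,S_2$ be the minimal resolutions of $X_1,X_2$. We have
\[
(z-1)^3(z+3)-16z=(z+1)^3(z-3).
\]
So the first surface has fibers $I_6$ over $\pm1,\infty$ and $I_2$ over $\pm3,0$. The second has fibers $I_6$ over $\pm9,0$ and $I_2$ over $\pm3,\infty$. Since $\deg L=2$, both $S_i$ are extremal over $\PP^1(\FF_5)$.

The Hasse invariant of $S_1$ is $z^8+3z^6+3z^2+4$. That of $S_2$ is, up to a scalar, $4z^8+3z^6+3z^2+1$. These are not proportional. Over $0$, $\pm3$ and $\infty$ the singular fibers of the two surfaces lie over the same $W$-points, and Example \ref{ex:equal} applies. Over $\pm1$, Example \ref{ex:four} applies with $n=h=6$.

\emph{The case $p\geq7$.} Put $r=(p-1)/2$. Let $\cS_1$ be the minimal resolution over $W$ of
\[
y^2=x\bigl(x+(1+z^r)^2\bigr)\bigl(x+(1-z^r)^2\bigr),
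\]
and let $\cS_2$ be its pullback under $z\mapsto z+1$. The surface $\cS_1$ has fibers $I_4$ over the $(p-1)$st roots of unity and $I_{p-1}$ over $0$ and $\infty$, and $\deg L=r$. So both special fibers $S_i$ are extremal over $\Sigma=\PP^1(\FF_p)$. The Hasse divisor of $S_1$ lies in $\A^1$ and has degree $r(p-1)$, which is prime to $p$. It is therefore not invariant under $z\mapsto z+1$, and differs from that of $S_2$.

Apply Lemma \ref{l:hurwitz} to $\cS_1$ with $B$ empty, to obtain $X_1$. Then apply it to $\cS_2$, with $B$ the set of points outside $\Sigma$ over which $X_1\to\PP^1$ is not smooth, to obtain $X_2$. Hypotheses (1) and (2) of Proposition \ref{p:glue} hold by construction.

It remains to check (3). Over $0$, $-1$ and $\infty$ the singular fibers of $\cS_1$ and $\cS_2$ lie over the same $W$-points, and Example \ref{ex:equal} applies. Over every other point of $\Sigma$, both fibers have type $I_4$. There
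\[
n,h\in\{4m_1,4m_2\}=\{2p-2,\,2p-6\},
\]
and $2p-6>p$. So Example \ref{ex:four} applies.
\end{proof}

By Theorem \ref{thm:degen}(1), the stack $\XX$ does not lift in any of these examples, although its coarse space does.

\begin{thebibliography}{KKMS}

\bibitem[AOV]{AOV} D.~Abramovich, M.~Olsson, and A.~Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier \textbf{58} (2008).

\bibitem[AHR]{AHR} J.~Alper, J.~Hall, and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020).

\bibitem[Ar]{Ar} M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962).

\bibitem[Bl]{Bl} M.~Blickle, \emph{Cartier isomorphism for toric varieties}, J. Algebra \textbf{237} (2001).

\bibitem[BTLM]{BTLM} A.~Buch, J.~F. Thomsen, N.~Lauritzen, and V.~Mehta, \emph{The Frobenius morphism on a toric variety}, Tohoku Math. J. \textbf{49} (1997).

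\bibitem[Bu]{Bu} G.~Bujokas, \emph{The Hurwitz space of covers of an elliptic curve $E$ and the Severi variety of curves in $E\times\PP^1$}, arXiv:1409.0927.

\bibitem[CP]{CP} V.~Cossart and O.~Piltant, \emph{Resolution of singularities of threefolds in positive characteristic I, II}, J. Algebra \textbf{320} (2008) and \textbf{321} (2009).

\bibitem[CvS]{CvS} S.~Cynk and D.~van Straten, \emph{Small resolutions and non-liftable Calabi-Yau threefolds}, Manuscripta Math. \textbf{130} (2009).

\bibitem[DI]{DI} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987).

\bibitem[FFR]{FFR} S.~Felten, M.~Filip, and H.~Ruddat, \emph{Smoothing toroidal crossing spaces}, Forum Math. Pi \textbf{9} (2021).

\bibitem[GK]{GK} D.~Gabai and W.~Kazez, \emph{The classification of maps of surfaces}, Invent. Math. \textbf{90} (1987).

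\bibitem[SGA1]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Il]{Il} L.~Illusie, \emph{An overview of the work of K.~Fujiwara, K.~Kato, and C.~Nakayama on logarithmic \'etale cohomology}, Ast\'erisque \textbf{279} (2002).

\bibitem[Ka1]{Ka1} N.~Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972).

\bibitem[Ka2]{Ka2} N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in Lecture Notes in Math. \textbf{350}, Springer, 1973.

\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford, and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. \textbf{339}, Springer, 1973.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem[KP]{KP} D.~Kubrak and A.~Prikhodko, \emph{Hodge-to-de Rham degeneration for stacks}, arXiv:1910.12665.

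\bibitem[LMM]{LMM} C.~Liedtke, G.~Martin, and Y.~Matsumoto, \emph{Linearly reductive quotient singularities}, arXiv:2102.01067.

\bibitem[LS]{LS} C.~Liedtke and M.~Satriano, \emph{On the birational nature of lifting}, Adv. Math. \textbf{254} (2014).

\bibitem[MB]{MB} L.~Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem I, II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989).

\bibitem[Pe]{Pe} A.~Petrov, \emph{Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator}, arXiv:2302.11389.

\bibitem[Sa]{Sa} M.~Satriano, \emph{de Rham theory for tame stacks and schemes with linearly reductive singularities}, Ann. Inst. Fourier \textbf{62} (2012). Numbering follows the arXiv version.

\bibitem[Sc]{Sc} C.~Schoen, \emph{Desingularized fiber products of semi-stable elliptic surfaces with vanishing third Betti number}, Compos. Math. \textbf{145} (2009).

\bibitem[St]{St} J.~Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, in Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

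\end{thebibliography}

\end{document}
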